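# WHEN DO INNER COHOMOMORPHISMS OF GENERALIZED OPERADS EXIST?

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 18M60, 18M05, 16T10, 13C10.
*Keywords and phrases:* operads, inner cohomomorphisms, universal comeasurings, Mittag-Leffler modules.

**Abstract.** Borisov and Manin constructed inner cohomomorphisms of generalized operads with presentation, assuming that the ground category is abelian, has an exact tensor product, and itself has all inner cohomomorphisms. We remove these assumptions. When the ground category has a zero object, we determine exactly which operads with presentation admit inner cohomomorphisms from all the others. Over a commutative ring, and for all the usual kinds of operads, the answer is that the generators must be finitely generated projective and the operad must be projective. This condition is already forced by commutative points of operads with one relation. We also treat algebras over operads and two classes of individual pairs.

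## §0. Introduction

**0.1. The case of associative algebras.** Let $k$ be a commutative ring. An algebra with presentation $\mathcal A$ is an associative $k$-algebra $A$, for the moment without unit, together with a linear map $i_A:A_1\to A$ whose image generates $A$. Given two of them and a variable algebra $F$, let $h(F)$ be the set of pairs consisting of a homomorphism $u:A\to F\otimes B$ and a linear map $u_1:A_1\to F\otimes B_1$ with $u\,i_A=(1\otimes i_B)u_1$. An algebra representing $h$ is denoted $\underline{cohom}(\mathcal A,\mathcal B)$.

Manin proved that it exists when $k$ is a field and $A_1,B_1$ are finite dimensional ([Ma2], Ch. 4, Prop. 2.3). The bialgebras $\underline{cohom}(\mathcal B,\mathcal B)$ are the basis of his approach to quantum groups [Ma1]. The simplest case of our result is the following.

**0.1.1. Theorem.** *The algebra $\underline{cohom}(\mathcal A,\mathcal B)$ exists for every $\mathcal A$ if and only if $B_1$ is a finitely generated projective $k$-module and $B$ is a projective $k$-module.*

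Flatness of $B$ is not enough. Take $k=\mathbb Z$, let $A=x\mathbb Z[x]/(x^2)$ be generated by $x$, and let $B=\mathbb Z[1/2]$ be generated by $1/2$. Then $h(F)$ consists of the elements $f$ such that $f^2$ is killed by a power of $2$. This functor does not preserve the product of the rings $\mathbb Z/2^n$.

**0.2. The general criterion.** The main theorem of [BM], Theorem 2.2 there, replaces algebras by operads over a category of labelled graphs $\Gamma$, with values in a ground category $\mathcal G$. It requires that $\mathcal G$ be abelian, that $\otimes$ be exact, and that $-\otimes Z$ have a left adjoint for *every* object $Z$. The last requirement is severe: we show in 2.4 that no nonzero additive ground category with countable direct sums satisfies it.

We replace these requirements by two conditions on $\mathcal B$ alone. Call an object $Z$ *coexponentiable* if $-\otimes Z$ has a left adjoint. Say that $Z$ *has contents* if for any $f,g:X\to M\otimes Z$ there is a universal morphism out of $M$ that makes $f$ and $g$ equal. The second property is weaker than the first; every vector space has it.

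**0.2.1. Theorem.** *Let $\Gamma$ be any category of labelled graphs. Let $\mathcal G$ have finite colimits and the coproducts needed to form free operads, all preserved by $\otimes$. If the components of $B_1$ are coexponentiable and those of $B$ have contents, then $\underline{cohom}(\mathcal A,\mathcal B)$ exists for every $\mathcal A$. If $\mathcal G$ has a zero object, the converse holds.*

The converse fails without a zero object (2.5). As in [BM], our operads have no constants such as units. With constants the existence statement is still true, while the converse needs a further hypothesis (§4).

For an individual pair $(\mathcal A,\mathcal B)$ existence is undecidable in general. We settle it over a field for minimal presentations, and for all pairs of unital associative algebras without presentation (§5).

**0.3. Earlier work.** Most known results give sufficient conditions. Tambara [Ta] treated finite dimensional $B$ without presentations. This case is also covered by the Sweedler product ([AnJo], [BaKo], [Pe]); see [GMP] for algebras over operads and [Va] for quadratic operads.

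Agore, Gordienko and Vercruysse construct universal comeasuring algebras over a field under a pointwise bound on supports, and give examples of non-existence [AGV1]. In [AGV2] they work in a monoidal category in which tensoring with every object preserves, among other things, monomorphisms and intersections; the conditions are listed in [AGV3]. These conditions exclude abelian groups, and the universal object there is a monoid rather than an operad. Our construction in 2.2 follows the same general pattern as theirs and that of [BM]: form a free object, then impose the coefficients of the relations.

The closest converse is due to Niefield [Ni] and Niefield and Wood [NiW]. They show that tensoring with a commutative algebra $B$ has a left adjoint on algebras exactly when it has one on modules. They work over rings, and in certain cocomplete closed categories with biproducts. This is the case $B_1=B$ of our criterion for commutative algebras, and in that case the second condition is invisible. Nitsure [Nit] proved a related converse for coherent sheaves. Testing on square-zero extensions is a standard device in such questions.

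Contents of modules go back to [OR] and [RG]. Their use for representing closed conditions is familiar from Weil restriction ([SGA3], Exp. VIII, §6; [AbRo]; [Br]). What is new here is the exact criterion for presentations, in particular the necessity of contents, and its validity without additivity, exactness or limits in $\mathcal G$.

**0.4. Plan of the paper.** Section 1 contains definitions and lemmas. The criterion is proved in §2. In §3 we make it explicit over a ring and strengthen the converse. Algebras over operads are treated in §4, and individual pairs in §5.

## §1. Background

**1.1. Graphs and ground categories.** Fix an abstract category of labelled graphs $\Gamma$ in the sense of [BM], Definition 1.3. It has a faithful functor $\psi$ to finite graphs, so its automorphism groups are finite.

For a $\Gamma$-corolla $\sigma$, let $I_\sigma$ be the set of isomorphism classes of morphisms $\tau\to\sigma$. Morphisms of graphs are surjective on vertices, so *each such $\tau$ has at least one vertex*. We call $\Gamma$ *countable* if every $I_\sigma$ is countable. This holds for ordinary, cyclic and modular operads, PROPs, properads and dioperads. It also holds for linear directed trees, which give associative algebras without unit.

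A *ground category* is a symmetric monoidal category $(\mathcal G,\otimes,\mathbf 1)$ that has finite colimits and coproducts indexed by the sets $I_\sigma$, all preserved by $\otimes$ in each argument. In particular $\otimes$ preserves epimorphisms and regular epimorphisms in each argument.

**1.2. Collections and operads.** A *collection* $V$ is a functor to $\mathcal G$ from the groupoid of $\Gamma$-corollas. Write $\tau_v$ for the corolla of a vertex $v$ of $\tau$. *Operads* are the algebras over the triple

$$\mathcal F(V)(\sigma)=\coprod_{[t:\tau\to\sigma]\in I_\sigma}\Big(\bigotimes_{v}V(\tau_v)\Big)_{\operatorname{Aut}t}\tag{1.1}$$

([BM], 1.5.5, 1.5.6 and 1.7.1). Thus an operad $A$ has a composition $\gamma_t:\bigotimes_vA(\tau_v)\to A(\sigma)$ for each $t:\tau\to\sigma$.

The white product $\bigcirc$ of collections or of operads is the componentwise tensor product. A commutative monoid $R$ in $\mathcal G$ gives a *constant operad* $\underline R$: all its components are $R$, and its compositions are the multiplication.

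Choose one corolla in each isomorphism class. A family of objects $N=(N_\sigma)$ indexed by the chosen corollas freely generates a collection, with $\sigma$-component $\coprod_{\operatorname{Aut}\sigma}N_\sigma$. This collection freely generates an operad $\Phi N$, and

$$\operatorname{Hom}(\Phi N,F)=\prod_\sigma\operatorname{Hom}(N_\sigma,F(\sigma)).\tag{1.2}$$

We write $\Phi_\sigma X$ when $N_\sigma=X$ and the other members of the family are initial.

**1.2.1. Lemma.** *The category of operads has finite colimits. Its reflexive coequalizers are computed componentwise.*

**Proof.** A functor preserving reflexive coequalizers in each argument preserves them in all arguments jointly. By (1.1), $\mathcal F$ preserves them, so the forgetful functor creates them. The other finite colimits are obtained as in [Li]. For example, the coproduct of $A$ and $A'$ is the reflexive coequalizer of $\mathcal F(\mathcal FA\sqcup\mathcal FA')\rightrightarrows\mathcal F(A\sqcup A')$, where $\sqcup$ is the coproduct of collections. ∎

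**1.3. Presentations.** A morphism of operads is an *elementary quotient* if its components are regular epimorphisms. A *quotient* is a finite composite of elementary quotients.

An *operad with presentation* $\mathcal A$ is an operad $A$ with a morphism of collections $i_A:A_1\to A$ such that $\mathcal F(A_1)\to A$ is a quotient. For abelian $\mathcal G$ this means surjectivity, as in [BM].

**1.3.1. Lemma.** *(a) Let $p:A\to A'$ be an elementary quotient, with $p_\sigma$ the coequalizer of $f_\sigma,g_\sigma$. A morphism of operads $w:A\to F$ factors through $p$ if and only if $w_\sigma f_\sigma=w_\sigma g_\sigma$ for all $\sigma$. The factorization is unique.*

*(b) Every coequalizer of operads is an elementary quotient.*

*(c) The functor $F\bigcirc-$ preserves quotients.*

*(d) If $B_1\to B$ is a presentation and $R$ is a commutative monoid, then $\underline R\bigcirc B_1\to\underline R\bigcirc B$ is a presentation.*

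**Proof.** (a) Under the stated condition each $w_\sigma$ factors uniquely. The factors commute with compositions because tensor products of components of $p$ are epimorphisms. The converse is clear.

(b) The coequalizer of $K\rightrightarrows A$ is also that of a reflexive pair from the coproduct of $K$ and $A$ to $A$. Apply Lemma 1.2.1.

(c) This holds because $\otimes$ preserves regular epimorphisms.

(d) By (c), it suffices to show that $\mathcal F(\underline R\bigcirc B_1)\to\underline R\bigcirc\mathcal F(B_1)$ is an elementary quotient. Its components are coproducts of morphisms $m_G:S_G\to T_G$. Here $G=\operatorname{Aut}t$, $Y=\bigotimes_vB_1(\tau_v)$, and

$$m:S=R^{\otimes n}\otimes Y\longrightarrow T=R\otimes Y$$

multiplies the $n$ copies of $R$. Since $n\ge1$, the unit of $R$ provides a section $s$ of $m$, not necessarily equivariant.

Let $\pi:S\to S_G$ be the projection. We claim that $m_G$ is the coequalizer of $\pi$ and $\pi sm$. It is an epimorphism and coequalizes them. If $z\pi=z\pi sm$, then $y=z\pi s$ satisfies $ym=z\pi$. Since $m$ is an equivariant epimorphism, $y$ is $G$-invariant. Hence $y$ descends to $T_G$, and $z$ factors through $m_G$. This proves the claim. Finally, a coproduct of coequalizers is a coequalizer. ∎

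**1.4. Definition.** *Let $Z$ be an object of $\mathcal G$.*

*(a) An object representing $\operatorname{Hom}(X,-\otimes Z)$ is denoted $\underline{cohom}(X,Z)$. We call $Z$ coexponentiable if such an object exists for every $X$.*

*(b) We say that $Z$ has contents if for all $f,g:X\to M\otimes Z$ the functor*

$$K_{f,g}(M')=\{m:M\to M'\mid(m\otimes1)f=(m\otimes1)g\}$$

*is representable. Its universal element $q:M\to M_0$ is the content morphism of $f,g$.*

A content morphism is an epimorphism, since $K_{f,g}$ is a subfunctor of $\operatorname{Hom}(M,-)$. A coexponentiable object has contents: $q$ is the coequalizer of the two morphisms $\underline{cohom}(X,Z)\to M$ corresponding to $f$ and $g$.

**1.5. Square-zero extensions.** Suppose that $\mathcal G$ has a zero object. Make $R(M)=\mathbf 1\sqcup M$ a commutative monoid with unit $\mathbf 1$ and zero product on $M\otimes M$. There are natural morphisms

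$$\iota:M\to R(M),\qquad\pi:R(M)\to M,\qquad\pi\iota=1,$$

where $\pi$ vanishes on $\mathbf 1$. Put $D(M)=\underline{R(M)}$.

The functor $D$ need not preserve limits. The following lemma uses only the retraction.

**1.5.1. Lemma.** *Let $K:\mathcal G\to Sets$ be a functor, $H$ a representable functor on operads, and $\sigma$ a corolla. Suppose there are natural maps*

$$a:H(F)\to K(F(\sigma)),\qquad b:K(M)\to H(D(M))$$

*with $ab=K(\iota)$. Then $K$ is representable.*

**Proof.** Write $H=\operatorname{Hom}(Q,-)$ and put $z=a(1_Q)\in K(Q(\sigma))$. Then $a(v)=K(v_\sigma)z$ for every $v:Q\to F$. Define natural maps

$$\alpha:\operatorname{Hom}(Q(\sigma),M)\to K(M),\quad\alpha(\varphi)=K(\varphi)z,$$

$$\beta:K(M)\to\operatorname{Hom}(Q(\sigma),M),\quad\beta(x)=\pi\circ b(x)_\sigma .$$

We have $\alpha\beta(x)=K(\pi)\,ab(x)=x$. By Yoneda's lemma, the idempotent $\beta\alpha$ is composition with an endomorphism $e$ of $Q(\sigma)$. The coequalizer of $e$ and the identity represents $K$. ∎

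## §2. Inner cohomomorphism operads

**2.1. Preparation.** Let $\mathcal A,\mathcal B$ be operads with presentation. For an operad $F$, let $h_{\mathcal A}(F)$ be the set of pairs $(u,u_1)$ consisting of a morphism of operads $u:A\to F\bigcirc B$ and a morphism of collections $u_1:A_1\to F\bigcirc B_1$ such that

$$u\,i_A=(1\bigcirc i_B)\,u_1 .$$

The category of elements of $h_{\mathcal A}$ is the category $\mathcal A\Rightarrow\mathcal B$ of [BM]. An initial object $(E,\delta,\delta_1)$ of it is the same as a representation of $h_{\mathcal A}$. We then write $E=\underline{cohom}(\mathcal A,\mathcal B)$.

**2.2. Theorem.** *(a) Suppose that every $B(\sigma)$ has contents and that all the objects $E_1(\sigma)=\underline{cohom}(A_1(\sigma),B_1(\sigma))$ exist. Then $E=\underline{cohom}(\mathcal A,\mathcal B)$ exists.*

*The objects $E_1(\sigma)$ form a collection, $\delta_1$ corresponds to a morphism $i_E:E_1\to E$, and $\mathcal F(E_1)\to E$ is an epimorphism. If the content morphisms of the objects $B(\sigma)$ are regular epimorphisms, then $i_E$ is a presentation. This is the case when $\mathcal G$ is abelian, and also when all $B(\sigma)$ are coexponentiable.*

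*(b) Suppose that $\mathcal G$ has a zero object and that $\underline{cohom}(\mathcal A,\mathcal B)$ exists for every $\mathcal A$. Then every $B_1(\sigma)$ is coexponentiable and every $B(\sigma)$ has contents.*

**Proof.** *(i) Free operads.* Let $c_\sigma:A_1(\sigma)\to E_1(\sigma)\otimes B_1(\sigma)$ be the universal morphisms. For an isomorphism $g:\sigma\to\sigma'$, there is a unique $E_1(g)$ with

$$(E_1(g)\otimes B_1(g))\,c_\sigma=c_{\sigma'}A_1(g).$$

This makes $E_1$ a collection. By uniqueness, a family $v_\sigma:E_1(\sigma)\to V(\sigma)$ is a morphism of collections exactly when the family $(v_\sigma\otimes1)c_\sigma$ is one.

If $A=\mathcal F(A_1)$, then $u_1$ is arbitrary and determines $u$. Therefore

$$h_{\mathcal A}(F)=\operatorname{Hom}(A_1,F\bigcirc B_1)=\operatorname{Hom}(E_1,F)=\operatorname{Hom}(\mathcal F(E_1),F).$$

*(ii) Imposing relations.* Suppose that $(E,\delta,\delta_1)$ represents $h_{\mathcal A}$. Let $p:A\to A'$ be an elementary quotient, and let $\mathcal A'$ be the presentation $p\,i_A:A_1\to A'$. Write $p_\sigma$ as the coequalizer of $f_\sigma,g_\sigma:X_\sigma\to A(\sigma)$. Let $q_\sigma:E(\sigma)\to M_\sigma$ be the content morphism of the pair

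$$\delta_\sigma f_\sigma,\ \delta_\sigma g_\sigma:\ X_\sigma\longrightarrow E(\sigma)\otimes B(\sigma).$$

By Lemma 1.3.1(a), $h_{\mathcal A'}$ is a subfunctor of $h_{\mathcal A}=\operatorname{Hom}(E,-)$. A morphism $v:E\to F$ belongs to it exactly when each $v_\sigma\otimes1$ equalizes this pair, that is, when each $v_\sigma$ factors through $q_\sigma$. These factorizations are unique. By (1.2), $h_{\mathcal A'}$ is therefore represented by the pushout $E'$ of

$$E\longleftarrow\Phi\big((E(\sigma))_\sigma\big)\xrightarrow{\ \Phi q\ }\Phi\big((M_\sigma)_\sigma\big).$$

The morphism $E\to E'$ is an epimorphism, because it induces the inclusion $h_{\mathcal A'}\subset h_{\mathcal A}$. If each $q_\sigma$ is the coequalizer of a pair $N_\sigma\rightrightarrows E(\sigma)$, then $E'$ is the coequalizer of $\Phi N\rightrightarrows E$. In that case $E\to E'$ is an elementary quotient by Lemma 1.3.1(b).

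Part (a) now follows from (i), by induction on the number of elementary quotients making up $\mathcal F(A_1)\to A$.

*(iii) The converse: generators.* Assume the hypotheses of (b). Fix $\sigma$ and $X$. Let $\mathcal A$ be $\Phi_\sigma X$ with its free presentation, and put $K=\operatorname{Hom}(X,-\otimes B_1(\sigma))$. Then $h_{\mathcal A}(F)=K(F(\sigma))$.

Apply Lemma 1.5.1 with $H=h_{\mathcal A}$, $a=1$ and $b=K(\iota)$. It shows that $K$ is representable. Thus $B_1(\sigma)$ is coexponentiable.

*(iv) The converse: relations.* Fix $f,g:X\to M\otimes B(\sigma)$ and write $D=D(M)$. We encode the equation $f=g$ in an operad with presentation.

By Lemma 1.3.1(d), $D\bigcirc B_1\to D\bigcirc B$ is a presentation; call it $\mathcal A^0$. The morphisms

$$(\iota\otimes1)f,\ (\iota\otimes1)g:\ X\longrightarrow(D\bigcirc B)(\sigma)$$

determine a pair $\Phi_\sigma X\rightrightarrows D\bigcirc B$. Let $A$ be its coequalizer. By Lemma 1.3.1(b), $D\bigcirc B_1\to A$ is a presentation; call it $\mathcal A$.

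By hypothesis, $h_{\mathcal A^0}$ and its subfunctor $h_{\mathcal A}$ are represented by operads $E^0$ and $E$. The inclusion corresponds to a morphism $E^0\to E$.

Each $\varphi:D\to F$ gives an element $(\varphi\bigcirc1_B,\varphi\bigcirc1_{B_1})$ of $h_{\mathcal A^0}(F)$. This rule corresponds to a morphism $E^0\to D$. The element lies in $h_{\mathcal A}(F)$ exactly when

$$(\varphi_\sigma\iota\otimes1)f=(\varphi_\sigma\iota\otimes1)g.$$

Consequently the pushout of $E\leftarrow E^0\to D$ represents the functor

$$H(F)=\{\varphi:D\to F\mid\varphi_\sigma\iota\in K_{f,g}(F(\sigma))\}.$$

Put $a(\varphi)=\varphi_\sigma\iota$. For $m\in K_{f,g}(M')$, put $b(m)=D(m)$. Since $D(m)_\sigma\iota=\iota m$, we have $b(m)\in H(D(M'))$ and $ab=K_{f,g}(\iota)$. By Lemma 1.5.1, $K_{f,g}$ is representable. Thus $B(\sigma)$ has contents. ∎

**2.3. Adjunction and comultiplication.** In the situation of 2.2(a), let $\mathcal E=(E_1\to E)$. Let $\mathcal C=(C_1\to C)$ be any morphism from a collection to an operad. For the evident morphisms of such pairs,

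$$\operatorname{Hom}(\mathcal A,\mathcal C\bigcirc\mathcal B)=\operatorname{Hom}(\mathcal E,\mathcal C).\tag{2.1}$$

Indeed, $u_1:A_1\to C_1\bigcirc B_1$ corresponds to $v_1:E_1\to C_1$. An extension of $u_1$ to $u:A\to C\bigcirc B$ corresponds to $v:E\to C$ with $v\,i_E=i_Cv_1$.

If $\mathcal G$ is abelian, $u$ lands in the suboperad generated by $C_1\bigcirc B_1$. So (2.1) is the adjunction (2.10) of [BM].

Composing universal elements gives, whenever the three objects exist, morphisms

$$\underline{cohom}(\mathcal A,\mathcal C)\to\underline{cohom}(\mathcal A,\mathcal B)\bigcirc\underline{cohom}(\mathcal B,\mathcal C).$$

They are coassociative by uniqueness. The identity of $\mathcal B$ gives a counit $\underline{cohom}(\mathcal B,\mathcal B)\to\underline{\mathbf 1}$. Hence every $\mathcal B$ satisfying the criterion has a universal coacting Hopf operad.

**2.4. Comparison with the theorem of Borisov and Manin.** If all objects of $\mathcal G$ are coexponentiable, the hypotheses of 2.2(a) hold automatically. The proof of 2.2(a) does not use the unit of $\mathcal G$. So it contains Theorem 2.2 of [BM].

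The following Eilenberg swindle shows that the hypotheses of that theorem exclude countable direct sums. Such sums are needed to form tensor algebras and free PROPs.

**2.4.1. Proposition.** *Let $\mathcal G$ be additive, with countable direct sums preserved by $\otimes$. If $Z=\bigoplus_{n\ge0}\mathbf 1$ is coexponentiable, then $\mathcal G=0$.*

**Proof.** Write $SY=Y\otimes Z=\bigoplus_nY$. Let $j_n:Y\to SY$ be the injections and $p_0:SY\to Y$ the first projection. Let $t:SY\to SY$ be the shift, defined by $tj_0=0$ and $tj_{n+1}=j_n$.

Let $c:\mathbf 1\to SP$ be universal. Define $\pi_n:P\to\mathbf 1$ and $\theta:P\to P$ by $S(\pi_n)c=j_n$ and $S(\theta)c=tc$. Then

$$S(\pi_{n+1}\theta)c=tj_{n+1}=j_n,$$

so $\pi_{n+1}\theta=\pi_n$.

Let $\lambda,\lambda':SP\to\mathbf 1$ restrict to $\pi_n$ and $\pi_{n+1}$, respectively, on the $n$-th summand. Then $\lambda=\pi_0p_0+\lambda't$ and $\lambda'S(\theta)=\lambda$. Hence

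$$\lambda c=p_0j_0+\lambda'S(\theta)c=1+\lambda c.$$

The identity of $\mathbf 1$ is therefore zero, and so is every object. ∎

**2.5. The zero object is needed in 2.2(b).** Let $\mathcal G$ be the poset of subsets of $\mathbb Z/2$, with $X\otimes Y=X+Y$. The associative algebras in $\mathcal G$ are $\emptyset$, $\{0\}$ and $\mathbb Z/2$.

Take $B_1=B=\mathbb Z/2$. Then $h_{\mathcal A}$ is represented by $\emptyset$ if $A$ is empty, and by $\{0\}$ otherwise. But $-\otimes B_1$ does not preserve the product $\{0\}\cap\{1\}$, so it has no left adjoint.

## §3. Operads over a commutative ring

**3.1. Modules with contents.** Let $\mathcal G$ be the category of modules over a commutative ring $k$. A module $Z$ is *Mittag-Leffler* if the maps

$$\Big(\prod_iM_i\Big)\otimes Z\to\prod_i(M_i\otimes Z)$$

are injective for all families $(M_i)$. We use the following results ([RG]; [St], Tags 059K, 059M, 059X).

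- These maps are all bijective if and only if $Z$ is finitely presented.
- Projective modules are flat and Mittag-Leffler.
- A countably generated flat Mittag-Leffler module is projective.

Recall also that a finitely presented flat module is projective. The next lemma is essentially classical.

**3.1.1. Lemma.** *A module $Z$ is coexponentiable if and only if it is finitely generated projective. It has contents if and only if it is flat and Mittag-Leffler.*

**Proof.** For finitely generated projective $Z$ we have $\underline{cohom}(X,Z)=X\otimes Z^*$. Conversely, if $-\otimes Z$ preserves kernels and products, then $Z$ is flat and finitely presented.

Being flat and Mittag-Leffler means that $-\otimes Z$ preserves jointly injective families of maps. Assume this, and take $f,g:X\to M\otimes Z$. Let $N$ be the intersection of all submodules $N'\subset M$ such that $f-g$ vanishes in $(M/N')\otimes Z$. The maps $M/N\to M/N'$ are jointly injective, so $f-g$ vanishes in $(M/N)\otimes Z$. If $m\otimes1$ kills $f-g$, then $\ker m$ is one of the $N'$, by flatness. So $M\to M/N$ is the content morphism.

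Conversely, let $Z$ have contents. Let $x\in M\otimes Z$ be killed by a jointly injective family $m_i:M\to M_i$. All the $m_i$ factor through the content morphism $q$ of the pair $x,0$. Thus the epimorphism $q$ is injective, hence invertible, and $x=0$. ∎

**3.2. Theorem.** *For an operad with presentation $\mathcal B$ over $k$, the following are equivalent.*

*(a) The operad $\underline{cohom}(\mathcal A,\mathcal B)$ exists for every $\mathcal A$.*

*(b) For every $\mathcal A$ with finitely many generators and at most one relation, the functor $Y_{\mathcal A}(R)=h_{\mathcal A}(\underline R)$ on commutative unital $k$-algebras is representable by a scheme.*

*(c) Every $B_1(\sigma)$ is finitely generated projective, and every $B(\sigma)$ is flat and Mittag-Leffler.*

*If $\Gamma$ is countable, they are also equivalent to:*

*(d) Every $B_1(\sigma)$ is finitely generated projective, and every $B(\sigma)$ is projective.*

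**Proof.** Conditions (a) and (c) are equivalent by Theorem 2.2 and Lemma 3.1.1. If $\Gamma$ is countable and the $B_1(\sigma)$ are finitely generated, then (1.1) shows that each $B(\sigma)$ is countably generated. So (c) and (d) are equivalent by 3.1.

*(a) implies (b).* We have $Y_{\mathcal A}(R)=\operatorname{Hom}(E,\underline R)$. This functor is represented by the commutative algebra generated by symbols $[e]$, linear in $e\in E(\sigma)$, with relations $[\gamma_t(\otimes_ve_v)]=\prod_v[e_v]$.

*(b) implies (c).* Let $Y$ be a $k$-scheme and $y\in Y(k)$. The set $T_y(M)$ of lifts of $y$ to $Y(k\oplus M)$ is naturally $\operatorname{Hom}_k(y^*\Omega_{Y/k},M)$. Hence $T_y$ preserves limits.

First let $\mathcal A$ be free on one generator at $\sigma$. Then $Y_{\mathcal A}(R)=R\otimes B_1(\sigma)$ and $T_0(M)=M\otimes B_1(\sigma)$. So $-\otimes B_1(\sigma)$ preserves limits, and $B_1(\sigma)$ is finitely generated projective.

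Now let $m_i:M\to M_i$ be a limit cone, and let $x\in M\otimes B(\sigma)$ be killed by all $m_i\otimes1$. It suffices to show that $x=0$. Kernels then give flatness, and products give the Mittag-Leffler property.

Put $R=k\oplus M$. By Lemma 1.3.1(d), we can write $x=r(z_1,\dots,z_n)$, where $z_s\in R\otimes B_1(\sigma_s)$ and $r$ is an element of the free operad on $n$ generators at $\sigma_1,\dots,\sigma_n$. Let $\mathcal A$ have these generators and the single relation $r$. Then

$$Y_{\mathcal A}(R')=\Big\{z'\in\prod_sR'\otimes B_1(\sigma_s)\ \Big|\ r(z')=0\Big\}.$$

The reduction $y$ of $z=(z_s)$ modulo $M$ lies in $Y_{\mathcal A}(k)$, because $x$ reduces to zero. The images of $z$ over the rings $k\oplus M_i$ also satisfy $r=0$. They form a compatible family in the sets $T_y(M_i)$, so they come from some $z'\in T_y(M)$.

The tuples $z$ and $z'$ have the same reduction $y$ and the same images over every $k\oplus M_i$. Since each $-\otimes B_1(\sigma_s)$ preserves limits, $z=z'$. Therefore $x=r(z')=0$. ∎

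Theorem 0.1.1 is the case of linear trees. Applying it to $B=xk[x]/(Jx^2)$ for all ideals $J\subset k$ shows that Manin's theorem, with finitely generated free $B_1$, holds over $k$ exactly when all $k/J$ are projective. This means that $k$ is a finite product of fields.

**3.3. Generators and relations.** Assume (c). Then $E_1(\sigma)=A_1(\sigma)\otimes B_1(\sigma)^*$. Choose dual bases $b_i,b^i$ of each $B_1(\sigma)$, and define

$$w:\mathcal F(A_1)\to\mathcal F(E_1)\bigcirc B,\qquad w(a)=\sum_i(a\otimes b^i)\otimes i_B(b_i).$$

For $x\in M\otimes B(\sigma)$, let $\operatorname{ct}(x)\subset M$ be the kernel of the content morphism of $x,0$. Let $r$ run over generators of the ideal of relations of $A$. A morphism $v:\mathcal F(E_1)\to F$ belongs to $h_{\mathcal A}(F)$ exactly when $v\otimes1$ kills all $w(r)$. Hence

$$\underline{cohom}(\mathcal A,\mathcal B)=\mathcal F(E_1)\big/\big(\operatorname{ct}(w(r))\big)_r .$$

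If $B(\sigma)$ is projective, $\operatorname{ct}(x)$ is spanned by the elements $(1\otimes\beta)x$ with $\beta\in B(\sigma)^*$.

In all cases $\operatorname{ct}(x)$ is finitely generated. Indeed, $x$ is a finite sum $\sum m_j\otimes b'_j$ with $m_j\in\operatorname{ct}(x)$, and these $m_j$ span $\operatorname{ct}(x)$ by minimality. Thus *if $\mathcal A$ has finitely many generators and relations, so does $\mathcal E$.*

**3.4. Corollary.** *Let $k$ be a field or, more generally, an integral domain. Work with torsion-free operads, taking tensor products modulo torsion. If $A_1$ and $B_1$ have finitely generated projective components, then $\underline{cohom}(\mathcal A,\mathcal B)$ exists among torsion-free operads and has a presentation of the same kind. No condition on the components of $B$ is needed.*

**Proof.** Torsion-free modules form a ground category, with colimits also taken modulo torsion. Its regular epimorphisms are the surjections. Finitely generated projective modules are coexponentiable in it.

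Let $L$ be the fraction field of $k$. The tensor product of $M$ and $Z$ in this category embeds in $M_L\otimes_LZ_L$. Given $f,g$, let $N\subset M_L$ be the kernel of their content morphism over $L$. A map $m$ from $M$ to a torsion-free module equalizes $f,g$ exactly when $m_L(N)=0$, that is, when $m(M\cap N)=0$. So every $Z$ has contents, with surjective content morphisms. Apply Theorem 2.2(a). ∎

Over a field this covers all finitely generated PROPs and properads, whose components are often infinite dimensional. Over $\mathbb Z$ it removes the obstruction found in 0.1 by passing to a non-abelian ground category.

## §4. Algebras over operads, and constants

**4.1. Preparation.** Let $\mathcal G$ be cocomplete, with $\otimes$ preserving colimits. Let $P,Q$ be symmetric operads in $\mathcal G$ with the same set of colors. Nullary operations are allowed. Fix a morphism $\rho:P\to Q\bigcirc P$. The colorwise tensor product of a $Q$-algebra $F$ and a $P$-algebra $B$ is then a $P$-algebra.

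Collections are now families of objects indexed by the colors. Presentations are defined as in 1.3. For $P$-algebras with presentation $\mathcal A,\mathcal B$, the functor $h_{\mathcal A}$ is defined on $Q$-algebras as in 2.1.

Let $U$ be the operad with all components $\mathbf 1$. A *counit* is a morphism $\varepsilon:Q\to U$ with $(\varepsilon\bigcirc1)\rho=1$.

One example is a Hopf operad $P=Q$, as in [BM], Proposition 2.6.2. This includes the operads governing unital associative algebras and unital operads. Another example is an arbitrary $P$ with $Q=U$.

Over a ring, let $B_+\subset B$ be the span of the values of operations of positive arity on elements of $i_B(B_1)$.

**4.2. Theorem.** *(a) Theorem 2.2(a) holds in this setting, with $E$ a $Q$-algebra.*

*(b) If there is a counit and $P$ has no nullary operations, then Theorems 2.2(b) and 3.2 hold.*

*(c) Over a ring, suppose there is a counit, and allow nullary operations. Then Theorem 3.2 holds for every $\mathcal B$ such that $B/B_+$ has flat Mittag-Leffler components.*

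*In (b) and (c), countability of $\Gamma$ is replaced by countable generation of the direct sum of the components of $P$.*

**Proof.** The free algebra functors of $P$ and $Q$ are coproducts of coinvariants of tensor products, as in (1.1). Hence Lemma 1.2.1 and Lemma 1.3.1(a)–(c) hold with the same proofs. Steps (i) and (ii) of 2.2 use nothing else, provided we take free $P$-algebras on the side of $A$ and free $Q$-algebras on the side of $E$. This gives (a).

A counit makes $\underline R$ a $Q$-algebra, and makes $\underline R\bigcirc B$ the extension of scalars of $B$ to $R$. Without nullary operations, the proof of Lemma 1.3.1(d) applies, with a component of $P$ included in $Y$. The remaining proofs are unchanged, except that the relations in the proof of "(a) implies (b)" in 3.2 become $[q(e_1,\dots,e_n)]=\varepsilon(q)\prod[e_i]$. This gives (b).

For (c), note that the proof of 3.2 uses Lemma 1.3.1(d) only to express $x$ as $r(z_1,\dots,z_n)$. The image of $x$ in $M\otimes(B/B_+)$ is killed by the limit cone, so it is zero by hypothesis. Thus $x$ comes from $M\otimes B_+$. It has the required form, because for $n\ge1$

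$$m\otimes p(b_1,\dots,b_n)=p(m\otimes b_1,1\otimes b_2,\dots,1\otimes b_n).\qquad∎$$

Part (c) applies to connected graded algebras, where $B/B_+=k$. It also applies whenever the constants lie in the image of $B_1$.

**4.3. The hypothesis in 4.2(c) cannot be dropped.** Consider unital rings, and take $B=\mathbb Z/p$ with $p$ prime and $B_1=0$. The set $h_{\mathcal A}(F)$ has at most one element. It is nonempty exactly when the constant terms of all relations of $A$ vanish in $F/pF$.

If these terms are all divisible by $p$, then $h_{\mathcal A}$ is represented by $\mathbb Z$. Otherwise it is represented by $\mathbb Z[1/p]$. So all inner cohomomorphisms exist, although $B$ is not flat.

## §5. Individual pairs

**5.1. Minimal presentations.** We return to $\Gamma$-operads, now over a field $k$. Let $A^{dec}\subset A$ be the span of the images of the compositions $\gamma_t$ with $t$ non-invertible.

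Call $\mathcal A$ *minimal* if its relations lie in $\mathcal F(A_1)^{dec}$. Then $A_1\cong A/A^{dec}$. Quadratic presentations are minimal, and so are $N$-homogeneous ones for $N\ge2$.

**5.1.1. Proposition.** *Let $\mathcal A$ be minimal. Then $\underline{cohom}(\mathcal A,\mathcal B)$ exists if and only if $\dim B_1(\sigma)<\infty$ for every $\sigma$ with $A_1(\sigma)\ne0$.*

**Proof.** Sufficiency follows from Theorem 2.2(a).

For necessity, we first check that any collection becomes an operad if we set $\gamma_t=0$ for all non-invertible $t$. It is enough to see that if a composite $\tau'\xrightarrow{t'}\tau\xrightarrow{t}\sigma$ is invertible, then so is $t$. Morphisms of graphs are surjective on vertices and injective, contravariantly, on flags. So $t$ is bijective on both. It sends edges to edges, so $\tau$ is a corolla and $\psi(t)$ is invertible. Since $t$ has a section and $\psi$ is faithful, $t$ is invertible.

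Suppose $A_1(\sigma)\ne0$, and put $G=\operatorname{Aut}\sigma$. Choose $a\in A_1(\sigma)$ and a linear form $\lambda$ on $A(\sigma)$ that kills $A^{dec}(\sigma)$ and satisfies $\lambda(i_Aa)=1$. Let $F$ be the operad of the kind just described with $F(\sigma)=k[G]$, and with zero components outside the isomorphism class of $\sigma$. For $b\in B_1(\sigma)$, put

$$u(y)=\sum_{g\in G}\lambda(g^{-1}y)\,g\otimes g\,i_B(b),\qquad u_1(x)=\sum_{g\in G}\lambda(g^{-1}i_Ax)\,g\otimes gb.$$

These maps are equivariant, and $u$ kills $A^{dec}$. So $(u,u_1)\in h_{\mathcal A}(F)$.

If $E$ exists, then $\delta_1(a)\in E(\sigma)\otimes W$ for some finite dimensional $W\subset B_1(\sigma)$. By universality, $u_1(a)\in k[G]\otimes W$. The coefficient of $1\in G$ in $u_1(a)$ is $b$. Hence $W=B_1(\sigma)$. ∎

**5.2. Unital algebras without presentation.** For unital associative algebras $A,B$, an algebra representing $F\mapsto\operatorname{Hom}(A,F\otimes B)$ is the universal comeasuring algebra of [Ta] and [AGV1]. Here a single $A$ already detects the criterion.

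**5.2.1. Proposition.** *Let $k$ be a commutative ring. Suppose there are $a\in A$ and linear forms $\lambda,\mu$ on $A$ with $\lambda(a)=\mu(1)=1$ and $\lambda(1)=0$. Then the universal comeasuring algebra exists if and only if $B$ is a finitely generated projective $k$-module.*

*In particular, over a field it exists if and only if $\dim A\le1$ or $\dim B<\infty$.*

**Proof.** Sufficiency is Theorem 4.2(a) with $A_1=A$ and $B_1=B$.

Conversely, let $\delta:A\to E\otimes B$ be universal. For a module $M$, form the square-zero extension $F(M)=A\oplus(A\otimes M\otimes A)$. Let $\pi:F(M)\to M$ be zero on $A$ and $\lambda\otimes1\otimes\mu$ on the second summand.

For $x=\sum m_j\otimes b_j\in M\otimes B$, put $\xi=\sum(1\otimes m_j\otimes1)\otimes b_j\in F(M)\otimes B$. Then $1+\xi$ has inverse $1-\xi$, so

$$u_x(y)=(1-\xi)(y\otimes1)(1+\xi)=y\otimes1+[y\otimes1,\xi]$$

is a homomorphism $A\to F(M)\otimes B$. It satisfies $(\pi\otimes1)u_x(a)=x$.

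Let $v_x:E\to F(M)$ classify $u_x$. The natural maps $x\mapsto\pi v_x$ and $\varphi\mapsto(\varphi\otimes1)\delta(a)$ exhibit $-\otimes B$ as a retract of $\operatorname{Hom}_k(E,-)$. So $-\otimes B$ preserves limits, and $B$ is finitely generated projective.

Over a field, $a,\lambda,\mu$ exist whenever $\dim A\ge2$. For $A=k$ the functor is represented by $k$. For $A=0$ and $B\neq0$ it is represented by $0$. ∎

**5.3. There is no effective criterion for all pairs.** Consider associative algebras without unit over $\mathbb Q$, and take $B_1=B=\mathbb Q[t]$. If $A=0$, then $h_{\mathcal A}$ is represented by $0$. If $A\ne0$, consider the homomorphisms

$$A\to M_2(A)\otimes B,\qquad y\mapsto ye_{11}\otimes1+ye_{12}\otimes t^n .$$

On a fixed $y\ne0$ they have unbounded degree in $t$, so they cannot all be induced from one $\delta$. Hence $\underline{cohom}(\mathcal A,\mathcal B)$ exists exactly when $A=0$.

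Now let $A$ be the augmentation ideal of the group algebra of a finitely presented group $G$. A finite presentation of $A$ can be read off from one of $G$, and $A=0$ exactly when $G$ is trivial. Triviality of finitely presented groups is undecidable by the Adian–Rabin theorem [Ra]. So no algorithm decides, for finitely presented $\mathcal A$ and this fixed $\mathcal B$, whether the inner cohomomorphism object exists.
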